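# Species trees from partially labelled gene trees: a fixed-point criterion, near-linear time, and enumeration

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hernandez-Rosales et al. characterized the binary gene trees, labelled by speciations and duplications, that can be reconciled with some species tree. The strongest extension is due to Lafond and Hellmuth, who allow horizontal transfers and find a time-consistent species tree in cubic time. We give a new characterization and a deterministic $O(N\log^2 k)$ algorithm for $N$ gene tree vertices and $k$ species. Both allow unrestricted non-binary speciations and unknown event labels, provided every inner vertex has one outgoing edge known not to be a transfer. Without this proviso the problem is NP-complete. We also list all time-consistent species trees with polynomial delay, answering a question of Lafond and Hellmuth.

## 1. Introduction

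### Known results

Throughout, $N$ is the number of gene tree vertices and $k$ is the number of species.

Hernandez-Rosales et al. [1] proved that a binary gene tree labelled by speciations and duplications has a species tree if and only if a certain set of "informative" triples of species is consistent. This set can have $\Theta(N^3)$ members. Three papers extend their theorem.

- Hellmuth [2] added horizontal transfers, without requiring time-consistency. For non-binary gene trees his characterization needs an extra restriction, (R5) below. He showed that informative triples do not characterize the unrestricted non-binary case.
- Nøjgaard et al. [3] construct a time-consistent reconciliation with a *given* species tree, if there is one, in $O(N\log k)$ time.
- Lafond and Hellmuth [4] decide in $O(N^3)$ time whether a time-consistent species tree exists, and construct one. They assume that all labels are known and that (R5) is imposed at every speciation. They ask about least-resolved solutions, and whether all solutions can be listed efficiently.

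To my knowledge, [4] is the best previous result for an unknown species tree.

### What is new

| | Lafond–Hellmuth [4] | This paper |
|---|---|---|
| Decide and construct | $O(N^3)$ | $O(N\log^2k)$; $O(N)$ for binary input with $N\ge k^2\log^2k$ |
| Event labels | all known | arbitrary lists, if each inner vertex has one known vertical out-edge |
| Non-binary speciations | restricted | restricted or unrestricted |
| List all solutions | open | delay $O(kN\log^2k)$ |
| Least-resolved solution | open | $O(kN)$ |

The main step replaces the informative triples and the time constraints by one inequality per gene vertex (Proposition 4). These inequalities are monotone, so existence becomes a fixed-point question about partitions of the species set.

### Sources of the methods

Top-down splitting into connected components comes from the BUILD algorithm [5]. Splitting level by level under dating constraints comes from RankedTree [6], and the algorithm of [4] is also top-down. Dynamic connectivity was used to accelerate BUILD in [7, 8, 9]. Charging work to the smaller side of a split is as in [10].

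Listing algorithms are known for trees displaying given triples [11, 12] and for *ranked* trees under dating constraints [13]. One tree can have exponentially many rankings, so listing each tree once needs a further argument.

## 2. The model and the theorems

We use the reconciliation axioms of [1–4]. Let $\Sigma$ be a set of $k\ge2$ species. Edges of rooted trees point away from the root, and every vertex counts as its own ancestor.

A **species tree** $S$ is a rooted tree with leaf set $\Sigma$ whose inner vertices have at least two children. As in [1], an extra edge is planted above it. The top of this edge is not counted as an inner vertex. We order the vertices and edges of $S$ by $\preceq$ ("lies below"), treating an edge as a point between its ends. The *cluster* of a vertex is the set of leaves below it. A *refinement* of $S$ is a species tree having all clusters of $S$.

A **gene forest** $F$ is a rooted forest with $N$ vertices, whose inner vertices have at least two children, together with a surjection $\sigma$ from its leaves to $\Sigma$. Thus $k\le N$.

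An **event labelling** gives each inner vertex a label $\mathsf s$ (speciation), $\mathsf d$ (duplication) or $\mathsf t$ (transfer). It also declares each edge *vertical* or a *transfer edge*. Every inner vertex must have a vertical out-edge, and it has label $\mathsf t$ exactly when it has a transfer out-edge. Let $\bar\sigma(v)$ be the set of species of the leaves reachable from $v$ along vertical edges. Some speciations may be designated **restricted**.

A **reconciliation** is a map $\mu:V(F)\to V(S)\cup E(S)$ with the following properties.

- **(R1)** If $v$ is a leaf, then $\mu(v)=\sigma(v)$.
- **(R2)** If $v$ is a speciation, then $\mu(v)=\operatorname{lca}\bar\sigma(v)$. If $v$ is a duplication or transfer, then $\mu(v)$ is an edge.
- **(R3)** If $vy$ is a transfer edge, then $\mu(v)$ and $\mu(y)$ are incomparable.
- **(R4)** If $y\ne v$ is reachable from $v$ along vertical edges, then $\mu(y)\preceq\mu(v)$. Equality is allowed only if both labels lie in $\{\mathsf d,\mathsf t\}$.
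- **(R5)** The children of a restricted speciation have pairwise incomparable images.

It is **time-consistent** if it also satisfies:

- **(R6)** There are real times on the vertices of $F$ and $S$, strictly increasing along edges, such that a leaf or speciation $v$ has the time of $\mu(v)$, and every other $v$ has a time strictly between those of the ends of $\mu(v)$.

In [4], every speciation is restricted. In [1], the gene tree is binary and has no transfers. Without transfers (R6) is automatic: choose any times on $S$, and order the duplications on each edge by their depth in $F$.

A **partial labelling** gives each inner vertex $v$ a list $\Lambda(v)\subseteq\{\mathsf s,\mathsf d,\mathsf t\}$. Each edge is marked vertical, marked transfer, or left unmarked. Some vertices with list $\{\mathsf s\}$ may be designated restricted. A **completion** is an event labelling that respects the lists and marks. A species tree is a **solution** if some completion has a time-consistent reconciliation with it.

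The partial labelling is **anchored** if every inner vertex has an out-edge marked vertical. Every full event labelling is anchored, so the following theorem covers the settings of both [1] and [4]. Running times refer to the word RAM.

**Theorem 1.** *Let $F$ be a gene forest with an anchored partial labelling.*

**(a)** *A solution exists if and only if $F$ is non-degenerate (Section 3) and the monotone map $\Phi$ on partitions of $\Sigma$ (Section 4) has no fixed point other than the partition into singletons.*

**(b)** *A deterministic algorithm decides whether a solution exists. If so, it returns one, together with a completion and a time-consistent reconciliation. Its running time is*
$$O\big(N+p\log k+\min(N,k^2)\log^2k\big)\subseteq O(N\log^2k),$$
*where $p$ is the total number of children of non-binary restricted speciations.*

**(c)** *A given species tree can be tested for being a solution in $O(N)$ time. If a solution exists, then a least-resolved one, meaning one that properly refines no other solution, can be found in $O(kN)$ time.*

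**(d)** *All solutions can be listed without repetition, with delay $O(kN\log^2k)$ and space $O(N+k^2)$. The same holds for all binary solutions.*

The anchoring hypothesis cannot be dropped unless P = NP.

**Theorem 2.** *For general partial labellings, deciding whether a solution exists is NP-complete. This holds even for a single binary gene tree with all vertex labels known.*

*For binary forests in which $q$ inner vertices have no out-edge marked vertical, the problem can be solved in $O(2^qN\log^2k)$ time. It cannot be solved in $2^{o(q)}N^{O(1)}$ time unless the Exponential Time Hypothesis (ETH) fails.*

We use three published tools.

1. **Dynamic connectivity [14].** A spanning forest of a graph on $k$ vertices, initially without edges, can be maintained deterministically under edge insertions and deletions. The amortized time is $O(\log^2k)$ per update or connectivity query. The space is $O(m+k\log k)$ for $m$ edges. A deleted forest edge is replaced by at most one other edge.
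2. **Lowest common ancestors [15].** After linear preprocessing of a tree, each lca query takes constant time.
3. **Sparsification [16].** Under ETH, 3-SAT with $n$ variables and $m$ clauses has no $2^{o(n+m)}$-time algorithm.

## 3. One inequality per vertex

Until Section 8 the partial labelling is anchored.

### Normalization

If $v$ has an out-edge marked transfer, replace $\Lambda(v)$ by $\Lambda(v)\cap\{\mathsf t\}$. If all out-edges of $v$ are marked vertical, remove $\mathsf t$ from $\Lambda(v)$. If some list is now empty, there is no solution. Otherwise, whenever $\mathsf t\notin\Lambda(v)$, mark all out-edges of $v$ vertical. These steps take linear time and do not change the set of completions.

Choose one out-edge marked vertical at each inner vertex. Following the chosen edges from $v$ leads to a leaf, whose species we call the **representative** $r(v)$. For an inner vertex $v$ put
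$$C_v=\{r(y): y\text{ is a child of }v\},\qquad K_v=\{r(y): vy\text{ is marked vertical}\}.$$
Then $r(v)\in K_v\subseteq C_v$. For a leaf put $K_v=\{r(v)\}$.

### Dates

By (R4), no speciation is mapped to a leaf of $S$. In (R6) we may therefore move all leaves of $F$ and $S$ to a common time larger than all others, which we write as $\infty$. After an increasing change of the time scale, the top of the planted edge has time $0$ and the inner vertices of $S$ have positive integer times.

We call such an assignment on $S$ a **dating**. It is **feasible** if some completion has a reconciliation satisfying (R6) with these times on $S$. Thus $S$ is a solution if and only if it has a feasible dating.

For non-empty $A\subseteq\Sigma$, let $\delta(A)$ be the date of $\operatorname{lca}A$. This is $\infty$ exactly when $|A|=1$. Write $\delta(a,b)=\delta(\{a,b\})$. For every $a\in A$ we have $\delta(A)=\min_{b\in A}\delta(a,b)$.

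For $\theta\in(0,\infty]$, let $[a,\theta]$ be the vertex or edge at time $\theta$ on the path from the root to $a$. The paths to $a$ and $b$ coincide up to time $\delta(a,b)$ and lie in different branches afterwards. Hence
$$\theta\le\delta(a,b)\ \Longrightarrow\ [a,\theta]=[b,\theta],\tag{1}$$
$$[a,\theta]\text{ and }[b,\theta']\text{ are incomparable}\iff\delta(a,b)<\min(\theta,\theta').\tag{2}$$

**Lemma 3.** *Fix a completion and a dating. For an inner vertex $v$ let $V_v=\{r(y):vy\text{ is vertical in the completion}\}$. Consider these conditions on times $\tau$ for $F$.*

- **(L1)** *$\tau(v)=\delta(V_v)$ at speciations, and $\tau(v)<\delta(V_v)$ at duplications and transfers.*
- **(L2)** *$\delta(r(v),r(y))<\tau(v)$ for every transfer edge $vy$.*
- **(L3)** *$\delta(r(y),r(y'))<\tau(y)$ for all distinct children $y,y'$ of a restricted speciation.*

*The times of a reconciliation that is time-consistent with this dating satisfy (L1)–(L3).*

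*Conversely, suppose $\tau$ is positive, strictly increasing along edges, $\infty$ at leaves, non-integral at duplications and transfers, and satisfies (L1)–(L3). Then $\mu(v)=[r(v),\tau(v)]$ is a time-consistent reconciliation with times $\tau$.*

*Proof.* Let $\mu$ be a time-consistent reconciliation with times $\tau$. By (R1), (R4) and (R6), we have $\mu(v)=[a,\tau(v)]$ for all $a\in\bar\sigma(v)$. This includes $a=r(v)$ and all $a\in V_v$. So (2) turns (R3) into (L2) and (R5) into (L3).

A duplication or transfer $v$ is mapped to an edge above $\operatorname{lca}V_v$, so $\tau(v)<\delta(V_v)$. Now let $v$ be a speciation. For each child $y$ we have $\mu(y)\prec\mu(v)$, so $\bar\sigma(y)$ lies below a single child of $\mu(v)$. As $\mu(v)$ is the lca of the union of these sets, two of them lie below different children of $\mu(v)$. So do their representatives. Hence $\mu(v)=\operatorname{lca}V_v$, and (L1) holds.

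For the converse, $\mu$ sends leaves to their species, duplications and transfers to edges, and a speciation $v$ to $\operatorname{lca}V_v$. Conditions (R1) and (R6) are immediate.

If $vy$ is vertical, then $\tau(v)\le\delta(V_v)\le\delta(r(v),r(y))$. By (1),
$$\mu(v)=[r(y),\tau(v)]\succeq[r(y),\tau(y)]=\mu(y).$$
Since $\tau(v)<\tau(y)$, equality forces the common image to be an edge. This gives (R4) by transitivity. In particular, at a speciation the vertex $\operatorname{lca}V_v$ lies above all of $\bar\sigma(v)\supseteq V_v$, which gives (R2). Finally, (R3) and (R5) follow from (2), (L2) and (L3). ∎

### Guards

The **guards** of a vertex $v$ are the following subsets of $\Sigma$. They are sets of species that must have diverged before $v$ can occur.

- **(G1)** $\{r(v),r(y)\}$, for each out-edge $vy$ marked transfer.
- **(G2)** $C_v$, if $\Lambda(v)=\{\mathsf t\}$.
- **(G3)** $C_u$, if $v$ has a parent $u$ with $\mathsf d\notin\Lambda(u)$.
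- **(G4)** $\{r(v),r(y)\}$, for each sibling $y$ of $v$, if the parent of $v$ is restricted.

Given a dating, the **release time** of $v$ is
$$\rho(v)=\max\{\delta(A):A\text{ is a guard of an ancestor of }v\},$$
where the maximum of the empty set is $0$.

**Proposition 4.** *Suppose no list is empty. A dating is feasible if and only if*
$$\rho(v)<\delta(K_v)\quad\text{for every vertex }v\text{ of }F.\tag{3}$$

*Proof. Necessity.* Take a completion and a time-consistent reconciliation with times $\tau$. We claim that every guard $A$ of $v$ has $\delta(A)<\tau(v)$.

For (G1) and (G4), this is (L2) and (L3). Every transfer vertex $u$ has a transfer edge $uy$, so $\delta(C_u)\le\delta(r(u),r(y))<\tau(u)$. This settles (G2), and also (G3) when the parent is a transfer. In the remaining case of (G3), the parent $u$ is a speciation and $\delta(C_u)=\tau(u)<\tau(v)$.

Since $\tau$ is positive and increasing, the claim gives $\rho(v)<\tau(v)$. Also $\tau(v)\le\delta(K_v)$. This is trivial at leaves, and at inner vertices it follows from (L1) and $K_v\subseteq V_v$.

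*Sufficiency.* By (3), every $\rho(v)$ is a finite integer. Let $h(v)\in\{1,\dots,N\}$ be the number of ancestors of $v$, and put
$$\theta(v)=\rho(v)+\frac{h(v)}{N+1}.$$
Then $\rho(v)<\theta(v)<\rho(v)+1$, and $\theta$ strictly increases along edges. Put $\tau=\infty$ at leaves. At an inner vertex $v$ there are three cases.

*Case A: $\delta(C_v)\le\rho(v)$.* By (3), $C_v\ne K_v$. So some out-edge is not marked vertical, and $\mathsf t\in\Lambda(v)$ by normalization. Label $v$ a transfer and put $\tau(v)=\theta(v)$. Make $vy$ a transfer edge exactly when $\delta(r(v),r(y))\le\rho(v)$.

At least one edge qualifies, by the case assumption. Edges marked transfer qualify by (G1), and edges marked vertical do not, by (3). Condition (L2) holds by construction. Condition (L1) holds because $\delta(V_v)\ge\rho(v)+1$.

In the other two cases $\delta(C_v)>\rho(v)$. Then $\Lambda(v)\ne\{\mathsf t\}$ by (G2), so no out-edge is marked transfer. Make all out-edges vertical, so that $V_v=C_v$.

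*Case B: $\delta(C_v)>\rho(v)$ and $\mathsf d\in\Lambda(v)$.* Label $v$ a duplication and put $\tau(v)=\theta(v)$. Then $\tau(v)<\delta(C_v)$, which is (L1).

*Case C: $\delta(C_v)>\rho(v)$ and $\mathsf d\notin\Lambda(v)$.* Then $\mathsf s\in\Lambda(v)$. Label $v$ a speciation and put $\tau(v)=\delta(C_v)$, which is (L1). By (G3), $\tau(v)\le\rho(y)$ for every child $y$.

This defines a completion, and $\tau\ge\theta$ everywhere. In each case $\tau(v)<\theta(y)\le\tau(y)$ for every child $y$, so $\tau$ strictly increases along edges. Condition (L3) follows from (G4) and $\rho<\tau$. Lemma 3 now gives a time-consistent reconciliation. ∎

Call $F$ **degenerate** if, after normalization, some list is empty or some guard is a singleton. A singleton guard makes a release time infinite, so a degenerate forest has no solution. Degeneracy can be checked in $O(N)$ time. For (G4), one only checks that the children of each restricted vertex have distinct representatives. In Sections 4–7 we assume that $F$ is non-degenerate.

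## 4. The fixed-point criterion

For partitions of a set, write $P\le Q$ if $P$ refines $Q$. The partition into singletons is *discrete*. We write $P|_B$ for the restriction of $P$ to $B$. A partition *splits* a set if no block contains that set.

A partition $P$ of $\Sigma$ **releases** $v$ if it splits every guard of every ancestor of $v$. Define a graph $G(P)$ on $\Sigma$ as follows: for each vertex $v$ not released by $P$, join $r(v)$ to all other members of $K_v$. Put
$$\Phi(P)=\text{the partition of }\Sigma\text{ into the connected components of }G(P).$$
A finer partition releases more vertices and leaves fewer edges. So $\Phi$ is monotone:
$$P\le Q\ \Longrightarrow\ \Phi(P)\le\Phi(Q).$$

A dated species tree gives a chain $\{\Sigma\}=P_0\ge P_1\ge\dots\ge P_\ell$ with $P_\ell$ discrete, where $a$ and $b$ share a block of $P_i$ exactly when $\delta(a,b)>i$. Conversely, every such chain gives a dated species tree. Its clusters are the blocks occurring in the chain, and the date of a non-singleton cluster is the first $i$ for which $P_i$ splits it.

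Call such a chain a **history** if $\Phi(P_i)\le P_{i+1}$ for all $i<\ell$.

**Lemma 5.** *A dating is feasible if and only if its chain is a history. Every refinement of a solution is a solution.*

*Proof.* The partition $P_i$ releases $v$ exactly when $\rho(v)\le i$. So $\Phi(P_i)\le P_{i+1}$ says that, for all $v$,
$$\rho(v)\ge i+1\ \Longrightarrow\ \delta(K_v)>i+1.$$
By non-degeneracy $\rho(v)\le\ell$, and always $\delta(K_v)>0$. These implications for all $i<\ell$ are therefore equivalent to (3).

For the second statement, it suffices to add one cluster $D$ that is a union of some child clusters of a cluster $B$. Take a history of the solution, and let $B$ have date $i+1$. Obtain $Q$ from $P_{i+1}$ by merging the blocks inside $D$. Then $P_{i+1}\le Q\le P_i$, and
$$\Phi(Q)\le\Phi(P_i)\le P_{i+1}\le Q.$$
Inserting $Q$ between $P_i$ and $P_{i+1}$ thus gives a history of the refined tree. ∎

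**Proof of Theorem 1(a).** Let $(P_i)$ be a history and let $X=\Phi(X)$. We have $X\le P_0$, and $X\le P_i$ implies $X=\Phi(X)\le\Phi(P_i)\le P_{i+1}$. So $X$ is discrete.

Conversely, by monotonicity the sequence
$$P_0=\{\Sigma\},\qquad P_{i+1}=\Phi(P_i)\tag{4}$$
decreases to a fixed point in at most $k-1$ steps. If this fixed point is discrete, the sequence is a history. ∎

**Example.** Take species $a,a',b,b'$ and the two gene trees
$$\mathsf s\big(a',\ \mathsf t(a,\ \to\mathsf d(b,b'))\big),\qquad \mathsf s\big(b',\ \mathsf t(b,\ \to\mathsf d(a,a'))\big),$$
where the arrows mark the transfer edges. The informative triples of [2] are $bb'|a$ and $aa'|b$, and they are consistent. However, the edge $bb'$ stays in $G(P)$ as long as $P$ does not split $\{a,a'\}$, and vice versa. So $\{\{a,a'\},\{b,b'\}\}$ is a fixed point, and there is no solution. The obstruction involves two blocks at once, which is why we use partitions where BUILD uses subsets.

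## 5. The near-linear algorithm

We prove Theorem 1(b) by computing the sequence (4). Put $m=\min(N,k^2)$, and note that $k\le m$.

**Pairs.** To each edge $vy$ of $F$ with $r(v)\ne r(y)$ associate the *pair* $\{r(v),r(y)\}$. There are at most $m$ distinct pairs. In $O(N)$ time, radix sorting groups the edges of $F$ by pair and gives each species the list of distinct pairs containing it.

Each pair keeps a count of its associated edges $vy$ that are marked vertical and have $v$ unreleased. The pair is an edge of the current graph exactly while this count is positive. We store this graph in the dynamic connectivity structure.

**Rounds.** Call a vertex *unlocked* if all of its own guards are split by the components of the current graph. At the start of round $i\ge1$ we maintain the following.

- The released vertices are those released by $P_{i-1}$, and the stored graph is $G(P_{i-1})$.
- Each species is labelled with its component, that is, with its block of $P_i$.
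- The unlocked vertices are known.

For $i=1$ this is set up directly, using $O(N)$ time and at most $m$ edge insertions.

In round $i$ we first release, repeatedly, every unlocked vertex that is a root or has a released parent. This yields exactly the vertices released by $P_i$. We examine a vertex only when it has become unlocked or its parent has been released, so this costs $O(N)$ over all rounds.

We then decrement the affected counts and delete the pairs whose count becomes zero. The graph is now $G(P_i)$, with components $P_{i+1}$. We stop after the first round in which no component splits. All graph updates together cost $O(m\log^2k)$.

**Splitting a component.** When a deletion disconnects a component, we traverse its two spanning trees alternately until one is exhausted. This finds the smaller side in time proportional to its size. We give that side a new label and say that its species *move*. Each species moves at most $\log_2k$ times.

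**Guards (G1)–(G3).** Call an edge $vy$ of $F$ *cut* once $r(v)$ and $r(y)$ have different labels. After each split we scan the pair lists of the moved species. This finds all newly separated pairs, at total cost $O(m\log k)$. We process the edges of $F$ belonging to a pair only once, when the pair is first separated, at total cost $O(N)$.

A guard (G1) is split exactly when its edge is cut. Since $r(u)\in C_u$, the set $C_u$ is split exactly when some out-edge of $u$ is cut. The first time this happens we notify $u$ and its children. With a counter of outstanding conditions at each vertex, all notifications cost $O(N)$.

**Guards (G4).** For a binary parent, (G4) coincides with (G3). For each non-binary restricted vertex, keep its children in groups according to the component of their representative. Each group is a doubly linked list with a size counter. All guards (G4) of a child are split exactly when its group is a singleton, and we count this as one condition.

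Each species has a list of the children of this kind that it represents. When the species moves, we move each of them from its group to a new twin group, creating at most one twin per group and split. At the end of the split we inspect the affected groups and their twins for singletons. The cost is constant per moved child, and $O(p\log k)$ in total.

**Output.** By the proof of Theorem 1(a), a solution exists exactly when the final partition is discrete. In that case the recorded splits and their round numbers give the dated tree. The release time $\rho(v)$ is the round in which $v$ was released, or $0$ if it was released initially. With constant-time lca queries, Cases A–C of Proposition 4 give the completion, the times and the images of the speciations in $O(N)$ time.

For a duplication or transfer, the edge $[r(v),\tau(v)]$ depends only on $(r(v),\rho(v))$. As $0\le\rho(v)<k$, there are at most $m$ distinct such queries, and radix sorting identifies them. During a depth-first traversal of $S$, we answer the queries of each leaf by binary search on its root path. This costs $O(N+m\log k)$.

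The total time is $O(N+p\log k+m\log^2k)$, and the space is $O(N+k\log k)$. ∎

## 6. Testing a tree, and least-resolved solutions

We prove Theorem 1(c) with a variant of the auxiliary graph of [3]. Given $S$, let $D(S)$ be the digraph on the vertices of $F$ and the inner vertices of $S$, with these arcs:

- the edges of $F$, and the edges of $S$ between inner vertices;
- $\operatorname{lca}A\to v$, for each guard $A$ of $v$;
- $v\to\operatorname{lca}K_v$, whenever $|K_v|\ge2$.

Suppose $S$ has a feasible dating. Then its dates, together with the values $\theta(v)$ from the proof of Proposition 4, strictly increase along all arcs. Conversely, suppose $D(S)$ is acyclic. Numbering the inner vertices of $S$ in a topological order of $D(S)$ gives a dating that satisfies (3). So $S$ is a solution if and only if $D(S)$ is acyclic.

Only (G4) can contribute more than $O(N)$ arcs. For a fixed $v$, the tails of these arcs all lie on the root path of $r(v)$, so it suffices to keep the lowest one. Order the children of the parent of $v$ by the position of their representatives in a depth-first order of $S$. The lowest tail then comes from a neighbour of $v$ in this order. One radix sort computes all these orders, so the whole test takes $O(N)$ time.

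To find a least-resolved solution, start with any solution. Try once to contract each edge between inner vertices, and keep the contraction if the result is a solution. This takes $O(kN)$ time.

Suppose the final tree properly refined another solution $S'$. Take a cluster of the final tree that $S'$ lacks. The tree rejected when we tried to remove this cluster is a refinement of $S'$. This contradicts Lemma 5. ∎

## 7. Listing all solutions

We grow a tree from the top. At each step we either split a block in one of the ways currently available, or commit to splitting it in a way that is not yet available. These commitments prevent one tree from being produced under two different datings.

For a non-singleton cluster $B$ of a species tree $S$, let $\pi_S(B)$ be its partition into child clusters.

### States

Suppose $\Phi(P)\le P$. A **move** from $P$ replaces one block $B$ by a partition $\pi$ of $B$ that has at least two parts and satisfies $\Phi(P)|_B\le\pi$. The result $P'$ satisfies $\Phi(P')\le\Phi(P)\le P'$.

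A **state** consists of a sequence of moves from $\{\Sigma\}$ to a partition $P$, together with a partition $Q$ such that
$$\Phi(P)\le Q\le P.$$
The state *contains* a solution $S$ if both of the following hold.

1. For each move made, which replaced $B$ by $\pi$, the set $B$ is a cluster of $S$ and $\pi_S(B)=\pi$. In particular, all blocks of $P$ are clusters of $S$.
2. For each non-singleton block $B$ of $P$, we have $Q|_B\not\le\pi_S(B)$.

Condition 2 says that the split of $B$ in $S$ must cut some part of $Q|_B$. It is vacuous if $Q|_B=\{B\}$. So the initial state, with no moves and $P=Q=\{\Sigma\}$, contains every solution.

For $X\le P$ we have $\Phi(X)\le\Phi(P)\le Q$. Define a partition $\Psi(X)\le P$ on each block $B$ of $P$ by
$$\Psi(X)|_B=\begin{cases}\{B\}&\text{if }\Phi(X)|_B=Q|_B,\\ \Phi(X)|_B&\text{otherwise.}\end{cases}$$
Clearly $\Phi(X)\le\Psi(X)$. The map $\Psi$ is monotone, because $X\le Y\le P$ and $\Phi(X)|_B=Q|_B$ force $\Phi(Y)|_B=Q|_B$. Hence the sequence $P,\Psi(P),\Psi^2(P),\dots$ decreases to a fixed point.

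**Lemma 6.** *A state contains a solution if and only if this fixed point is discrete. This can be decided in $O(N\log^2k)$ time.*

*Proof.* Suppose the fixed point is discrete. The partitions visited by the moves, followed by the iterates of $\Psi$, form a history. Its tree satisfies condition 1. Each non-singleton block $B$ of $P$ is first split into a partition $\Phi(X)|_B$ strictly finer than $Q|_B$. So condition 2 holds as well.

Conversely, let the state contain $S$, let $(P_i)$ be a history of $S$, and let $X=\Psi(X)\le P$. We show by induction that $X\le P_i$ for all $i$, which makes $X$ discrete.

The case $i=0$ is trivial. If $X\le P_i$, then $\Phi(X)\le P_{i+1}$. So we need only consider a block $B$ of $X$ that is not a block of $\Phi(X)$. Such a $B$ is a non-singleton block of $P$ with $\Phi(X)|_B=Q|_B$. It is a cluster of $S$, and $P_i$ does not split it. If $P_{i+1}$ did, then
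$$Q|_B=\Phi(X)|_B\le P_{i+1}|_B=\pi_S(B),$$
contrary to condition 2. Hence $X\le P_{i+1}$.

For the running time, we modify the algorithm of Section 5. Start with the vertices released by $P$ and the graph $G(P)$. For each block $B$ of $P$ with $\Phi(P)|_B=Q|_B$, add auxiliary edges joining the parts of $Q|_B$ in a path. The components are now $\Psi(P)$.

There is one fewer auxiliary edge in $B$ than there are parts of $Q|_B$. So $B$ stays connected exactly as long as the ordinary edges keep every part of $Q|_B$ connected. When $B$ first becomes disconnected, delete all its auxiliary edges in the same round. Each round then applies $\Psi$ once. Fewer than $k$ edges were added, so the time bound is unchanged. ∎

### Branching

Consider a non-empty state, meaning one that contains a solution. If $P$ is discrete, the state contains exactly the tree built by its moves, and we output that tree.

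Otherwise Lemma 6 gives $\Psi(P)\ne P$. So some block $B$ of $P$ has $\Phi(P)|_B$ strictly finer than $Q|_B$. Fix one such block. The state has the following children.

- **Split children.** For each partition $\pi$ of $B$ with $\Phi(P)|_B\le\pi$ and $Q|_B\not\le\pi$, make the move that replaces $B$ by $\pi$, and replace $Q|_B$ by $\pi$.
- **The postponing child.** Keep $P$, and replace $Q|_B$ by $\Phi(P)|_B$.

All of these are states.

**Lemma 7.** *The children divide the solutions contained in the state into disjoint classes. Every split child is non-empty. Every branch of the search has length at most $3(k-1)$.*

*Proof.* Let the state contain $S$. If $\Phi(P)|_B\le\pi_S(B)$, then $S$ lies in the split child for $\pi=\pi_S(B)$ and in no other child. Otherwise $S$ lies in the postponing child only. Conversely, every solution in a child lies in the parent. For a split child this follows from $Q|_B\not\le\pi$, and for the postponing child from $\Phi(P)|_B\le Q|_B$.

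Let $P'$ and $\Psi'$ belong to a split child, and let $X\le P'$. Outside $B$, the partitions $\Psi'(X)$ and $\Psi(X)$ agree. On $B$ we have $\Psi'(X)|_B=\Phi(X)|_B\le\Psi(X)|_B$. By induction, $\Psi'^{\,j}(P')\le\Psi^j(P)$ for all $j$. So the child is non-empty by Lemma 6.

A branch has at most $k-1$ moves, and at most $k-1$ non-singleton blocks ever occur in $P$ along it. So at most $k-1$ postponements are the first for their block.

Just after a postponement of $B$ we have $Q|_B=\Phi(P)|_B$. Before $B$ can be postponed again, the number of blocks of $\Phi(P)$ inside $B$ must increase while $B$ remains a block of $P$. Charge the later postponement to this increase. Blocks of $P$ present at the same time are disjoint, so no unit of increase is charged twice. Along a branch $\Phi(P)$ only becomes finer, so the total increase is at most $k-1$. ∎

### Proof of Theorem 1(d)

Test the initial state with Lemma 6. If it is non-empty, search depth-first, entering a postponing child only if Lemma 6 shows that it is non-empty. By Lemma 7, every visited state is non-empty and every solution is output exactly once.

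The split children can be generated in $O(k)$ time each. Treat the blocks of $\Phi(P)|_B$ as items. Join the items within each part of $Q|_B$ by a path, and let $e_1,\dots,e_c$ be all the resulting edges. A partition of the items qualifies exactly when it separates the ends of some $e_j$.

Classify the qualifying partitions by the least such $j$. For each $j$, contract $e_1,\dots,e_{j-1}$. The ends of $e_j$ remain distinct, because the edges form a forest. Place these two items first, and encode a partition by the string of its block numbers, with blocks numbered by first occurrence. The required partitions are those whose strings begin with $1,2$. They can be listed in lexicographic order in $O(k)$ time each.

The depth is $O(k)$, so the search takes $O(k)$ steps before the first output, between consecutive outputs, and after the last. Each step costs $O(N\log^2k)$. Each level of the stack needs $O(k)$ space, and the tests share $O(N+k\log k)$ space. This gives the stated bounds.

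For binary solutions, allow only split children with two parts, that is, strings over $\{1,2\}$. We must check that a non-empty state reached by such moves contains a binary solution. Take any $S$ in it. By condition 2, each non-singleton block $B$ of $P$ has two child clusters that meet the same part of $Q|_B$. Refine $S$ to a binary tree so that, for each such $B$, these two clusters lie below different children of $B$. The result is a solution by Lemma 5, and it satisfies conditions 1 and 2. ∎

## 8. Unknown transfer directions

We prove Theorem 2.

**Upper bounds.** The problem is in NP: guess a completion and apply Theorem 1(b). In a binary forest, every completion has a vertical out-edge at each of the $q$ exceptional vertices. Trying all $2^q$ ways to mark one, and discarding choices that conflict with a transfer mark, gives the $O(2^qN\log^2k)$ algorithm.

**A gadget.** Write $ab|c$ if $\operatorname{lca}(a,b)\prec\operatorname{lca}(a,c)$ in $S$. We encode disjunctions of such triples. Bodirsky and Mueller [17] classified the complexity of triple disjunctions; we give a direct reduction of linear size.

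Let $a,c$ be distinct species, and let $D$ be a non-empty set of other species. Let $X_D$ be a binary tree with one leaf for each species in $D$, with all inner vertices labelled $\mathsf t$ and all edges unmarked. Put
$$\Gamma(a,D,c)=\mathsf s\big(\mathsf d(a,X_D),\,c\big),$$
with the four edges outside $X_D$ marked vertical.

In a completion, the vertical path from the root of $X_D$ ends in some species $b\in D$, and every $b\in D$ can occur. Apply Proposition 4 to the completed gadget, choosing $a$ as the representative of the duplication.

No guard is a singleton, since the leaves lie in distinct species. The root has release time $0$. At every other vertex except the duplication, $K_v$ is a singleton. So (3) holds at all these vertices. At the duplication, (3) reads $\delta(a,c)<\delta(a,b)$, which means $ab|c$ for any dating. Thus the gadget imposes exactly the condition
$$ab|c\quad\text{for some }b\in D.$$

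**The reduction.** Given a 3-CNF formula, take one species for each literal and three further species $\top,\bot,c$. Use these gadgets:

- $\Gamma(c,\{\top\},\bot)$;
- $\Gamma(\bot,\{x,\bar x\},c)$ for each variable $x$;
- $\Gamma(\top,D,c)$ for each clause $D$.

Join them into one binary tree by duplications with vertical edges. This adds no guards, and the new vertices have release time $0$, so it adds no conditions.

Suppose the formula has a satisfying assignment. Let $S_\top$ be any tree on $\top$ and the true literals, and let $S_\bot$ be any tree on $\bot$ and the false literals. Then $((c,S_\top),S_\bot)$ satisfies every gadget.

Conversely, let $S$ be a solution. For $a,b\ne c$, write $a\sim b$ if they lie in the same component of $S$ after the path from the root to $c$ is deleted. This is an equivalence relation, and for $a\ne b$ it means $ab|c$.

The first gadget gives $c\top|\bot$, so $\top\not\sim\bot$. For each variable, one of its literals is equivalent to $\bot$. Hence the literals equivalent to $\top$ include no complementary pair. By the clause gadgets, they meet every clause. So the formula is satisfiable.

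This proves NP-hardness. For $n$ variables and $m$ clauses, the tree has $N=O(n+m)$ vertices and $q\le n+2m$. A $2^{o(q)}N^{O(1)}$-time algorithm would therefore contradict ETH, by [16]. ∎
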